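\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\xc}{xc}
\newcommand{\prism}{\Delta_1\times\Delta_2}

\title[Extension complexity of polytopes with $d+4$ vertices]{Extension complexity of polytopes with $d+4$ vertices via sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Padrol's classification of $d$-polytopes with $d+4$ vertices by their extension complexity. In the only difficult case, the polytope is a hyperplane section of a polytope with $d+3$ vertices whose graph lacks at most one edge. Counting the edges that cross the hyperplane then reveals the triangular prism on which the classification rests.
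\end{abstract}

\maketitle

\section{Introduction}

An \emph{extension} of a polytope $P$ is a polytope that has $P$ as an affine image, and the \emph{extension complexity} $\xc(P)$ is the least number of facets of an extension. It measures how compactly $P$ can be described by a linear program, and Yannakakis identified it with the nonnegative rank of the slack matrix of $P$~\cite{Yannakakis}. It is at most the number of facets of~$P$. It is also at most the number of vertices, because $P$ is an image of a simplex with that many vertices.

Exact values are hard to obtain, even for polygons. Hexagons have extension complexity $5$ or $6$, depending on the position of their vertices, and it takes some work to show that all heptagons have extension complexity~$6$~\cite{PadrolPfeifle,Shitov}. Padrol~\cite{Padrol} extended the result on hexagons to all $d$-polytopes with $d+4$ vertices. The purpose of this note is to give a simpler proof of his theorem. Below we state it and compare the two arguments. The proof is in Section~\ref{sec:proof}, and uses only basic facts about convex polytopes.

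\subsection{The classification}

We write $\Delta_n$ for an $n$-simplex, $\pyr_k(P)$ for a $k$-fold pyramid over $P$, and $\cong$ for combinatorial equivalence. A \emph{triangular prism} is any polytope combinatorially equivalent to $\prism$. A hexagon is \emph{Desarguian} if its extension complexity is~$5$.

\begin{theorem}[{Padrol \cite[Theorem~1]{Padrol}}]\label{thm:main}
Let $P$ be a $d$-polytope with $d+4$ vertices.
\begin{enumerate}[label=(\arabic*)]
\item $\xc(P)=d+2$ if and only if $P$ has $d+2$ facets.
\item If $P$ is not as in (1), then $\xc(P)=d+3$ if and only if
\begin{enumerate}[label=(2.\arabic*)]
\item $P$ has $d+3$ facets, or
\item $P$ is an affine image of a polytope $Q\cong\pyr_{d-2}(\prism)$.
\end{enumerate}
Moreover, (2.2) holds if and only if
\begin{enumerate}[label=(2.2.\arabic*)]
\item $P$ is a $(d-2)$-fold pyramid over a Desarguian hexagon, or
\item six of the vertices of $P$ form a triangular prism.
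\end{enumerate}
\item In all other cases $\xc(P)=d+4$.
\end{enumerate}
\end{theorem}

The proviso at the start of (2) is implicit in~\cite{Padrol}. It is needed because $\Delta_1\times\Delta_3$ has $d+2$ facets and also satisfies (2.2).

Part (1) is Lemma~\ref{lem:d+2}, the substance of (2) is Proposition~\ref{prop:main}, and the two forms of (2.2) are obtained in Proposition~\ref{prop:two}. The further results of~\cite{Padrol}, on enumerating the exceptional polytopes and on lower bounds for generic polytopes, are not treated here.

\subsection{Sections instead of projections}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It starts from the classification of $(d+1)$-polytopes with $d+3$ facets, and studies their projections with the Projection Lemma of Sanyal and Ziegler~\cite{SanyalZiegler,Ziegler}. Three lemmas on upper, lower and vertical facets lead to a vertex count with four solutions. One is the desired one, two are reduced to it by deleting vertices, and the last is excluded by counting facets and equatorial ridges.

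We present $P$ as a section of a polytope $R$ with few vertices. The advantage is that taking a section cannot increase the number of facets. So if $P$ has many facets then so does $R$, and this forces the graph of $R$ to be complete up to one edge (Lemma~\ref{lem:edge}). The vertices of $P$ can then be read off from that graph. We arrive at the same counting equation as in~\cite{Padrol}, but its solutions now exhibit the prism directly. The classification of polytopes with few facets, the Projection Lemma, the three lemmas and the case analysis are all unnecessary.

Several ingredients are borrowed. Padrol and Pfeifle~\cite{PadrolPfeifle} studied polygons as sections, and counted crossing edges to show that a Desarguian hexagon arises from a plane separating two vertices of a bipyramid from the other three. Our argument can be seen as a version of theirs for arbitrary dimension. Prisms cut from a $4$-simplex, and the concurrent lines they produce, also appear in the work of Pashkovich and Weltge on heptagons~\cite{PashkovichWeltge}. Lemma~\ref{lem:section} is well known (see \cite[Proposition~2.8]{GPT} and \cite[Section~1]{PadrolPfeifle}), and Lemma~\ref{lem:edge} is implicit in \cite[Section~6.1]{Grunbaum}. The easy steps, Lemma~\ref{lem:d+2} and Proposition~\ref{prop:two}, are essentially as in~\cite{Padrol}. We prove all of these statements.

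\section{Polytopes with $d+4$ vertices}\label{sec:proof}

We first introduce sections and dispose of extension complexity $d+2$. Section~\ref{sec:many} contains the main argument and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:lines}, which that proof does not need, expresses the result in terms of concurrent lines.

A \emph{section} of a polytope $R$ is its intersection with an affine subspace, and we identify affinely isomorphic polytopes. A section other than $R$ itself has smaller dimension than $R$. We use two standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A section of $R$ has at most as many facets as $R$.
\item\label{S2} If $H$ is a hyperplane, the vertices of $R\cap H$ are the vertices of $R$ that lie in $H$, together with one point on each edge of $R$ whose endpoints are strictly separated by $H$.
\end{enumerate}

\subsection{Sections and extension complexity $d+2$}

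\begin{lemma}\label{lem:section}
Every polytope $P$ of positive dimension is a section of a polytope with at most $\xc(P)$ vertices.
\end{lemma}

\begin{proof}
Let $P=\pi(Q)$, where $\pi$ is affine and $Q$ has $N=\xc(P)$ facets. Since $Q$ is bounded, the slacks of its facet inequalities can be scaled by positive factors so that they add up to $1$. They then identify $Q$ with $\{x\in\Delta_{N-1}: g(x)=0\}$, where $\Delta_{N-1}\subset\RR^N$ is the standard simplex and $g$ is an affine map. Extend $\pi$ affinely to $\RR^N$. The polytope
\[R=\{(\pi(x),g(x)) : x\in\Delta_{N-1}\}\]
has at most $N$ vertices, and setting the second component to zero gives the section $P\times\{0\}$.
\end{proof}

\begin{lemma}\label{lem:d+2}
If a $d$-polytope $P$ has $d+4$ vertices, then $\xc(P)\geq d+2$, with equality if and only if $P$ has $d+2$ facets.
\end{lemma}

\begin{proof}
Suppose that $\xc(P)\leq d+2$, and take $R$ as in Lemma~\ref{lem:section}. It has at most $d+2$ vertices, so $R\neq P$ and $\dim R\geq d+1$. Hence $R$ is a $(d+1)$-simplex and $\xc(P)=d+2$. By~\ref{S1}, $P$ has at most $d+2$ facets, and it has no fewer because it is not a simplex. Conversely, if $P$ has $d+2$ facets then $\xc(P)\leq d+2$.
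\end{proof}

\subsection{Polytopes with at least $d+4$ facets}\label{sec:many}

A \emph{missing edge} of a polytope is a pair of vertices that are not adjacent in its graph.

\begin{lemma}\label{lem:edge}
An $n$-polytope $R$ with $n+2$ vertices and more than $n+2$ facets has at most one missing edge.
\end{lemma}

\begin{proof}
If $\{v,w\}$ is a missing edge, then the open segment between $v$ and $w$ meets the convex hull of the other vertices. This gives an affine dependence among the vertices whose positive coefficients are exactly those of $v$ and~$w$. Up to scaling, the $n+2$ vertices have only one affine dependence. So a second missing edge $\{v',w'\}$ must consist exactly of the vertices with negative coefficients. Then $v,w,v',w'$ form a planar quadrilateral, and each of the other $n-2$ vertices has to raise the dimension by one. Thus $R$ is an $(n-2)$-fold pyramid over a quadrilateral, and has only $4+(n-2)=n+2$ facets.
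\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:main}
Let $P$ be a $d$-polytope with $d+4$ vertices and at least $d+4$ facets. If $\xc(P)\leq d+3$, then $P$ is an affine image of a polytope $Q\cong\pyr_{d-2}(\prism)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:section}, $P$ is a section of a polytope $R$ with at most $d+3$ vertices. By~\ref{S1}, $R$ has at least $d+4$ facets. So $R$ is neither a simplex nor $P$ itself. It follows that $R$ has dimension $d+1$ and exactly $d+3$ vertices, and that $P=R\cap H$ for a hyperplane $H$. By Lemma~\ref{lem:edge}, $R$ has at most one missing edge.

Let $a\leq b$ be the numbers of vertices of $R$ strictly on the two sides of $H$, and let $\ell\in\{0,1\}$ be the number of missing edges with one vertex on each side. Counting the vertices of $P$ with~\ref{S2} gives
\[
d+4=(d+3-a-b)+(ab-\ell),\qquad\text{that is,}\qquad (a-1)(b-1)=2+\ell .
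\]
Since $2+\ell$ is prime, $a=2$ and $b=3+\ell$. Hence the two vertices $u_1,u_2$ on one side have three common neighbors $w_1,w_2,w_3$ on the other. The edges $u_iw_j$ cross $H$ in six distinct vertices $p_{ij}$ of $P$.

Map a $4$-simplex affinely into $R$ by sending its vertices to $u_1,u_2,w_1,w_2,w_3$. The preimage of $H$ strictly separates two vertices of the simplex from the other three. It therefore cuts the simplex in a triangular prism, whose vertices are mapped to the~$p_{ij}$. Let $Q$ be a $(d-2)$-fold pyramid over this prism, and extend the map by sending the apices to the remaining $d-2$ vertices of $P$. The image of $Q$ is $P$.
\end{proof}

It remains to see what such an image looks like.

\begin{proposition}\label{prop:two}
A $d$-polytope $P$ with $d+4$ vertices satisfies \textup{(2.2)} if and only if it satisfies \textup{(2.2.1)} or \textup{(2.2.2)}.
\end{proposition}

\begin{proof}
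Let $P=\pi(Q)$ with $Q\cong\pyr_{d-2}(\prism)$. Both polytopes have $d+4$ vertices, so $\pi$ is a bijection between their vertex sets. Let $B$ be the image of the prism. Each of the $d-2$ apices adds at most one to the dimension, so $\dim B\in\{2,3\}$. If $\dim B=3$, then $\pi$ is injective on the prism and (2.2.2) holds. If $\dim B=2$, then $B$ is a hexagon and every apex does add one, so $P$ is a $(d-2)$-fold pyramid over $B$. The prism shows that $\xc(B)\leq5$, and $\xc(B)\geq5$ by Lemma~\ref{lem:d+2}. So (2.2.1) holds.

Conversely, a Desarguian hexagon is an image of a triangular prism, by Proposition~\ref{prop:main} with $d=2$. So in both cases six vertices of $P$ span an affine image of a triangular prism. Sending $d-2$ apices to the other vertices gives~(2.2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:d+2}. If $P$ is not as in (1), then it has at least $d+3$ facets, and $d+3\leq\xc(P)\leq d+4$. Each of (2.1) and (2.2) provides an extension with $d+3$ facets. If neither holds, then $\xc(P)=d+4$ by Proposition~\ref{prop:main}. Together with Proposition~\ref{prop:two}, this proves (2) and~(3).
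\end{proof}

\subsection{Concurrent lines}\label{sec:lines}

The same picture gives a single geometric test for the cases (2.2.1) and (2.2.2).

\begin{corollary}\label{cor:lines}
Let $P$ be a $d$-polytope with $d+4$ vertices and at least $d+4$ facets. Then $\xc(P)=d+3$ if and only if three disjoint pairs of vertices of $P$ span lines through a common point outside $P$, possibly at infinity.
\end{corollary}

\begin{proof}
Let $\xc(P)=d+3$. In the proof of Proposition~\ref{prop:main}, the line $u_1u_2$ meets $H$ in a projective point $o$. This point is outside $P$, because the line meets $R$ only in the segment $[u_1,u_2]$. For each $j$, the plane $u_1u_2w_j$ meets $H$ in the line $p_{1j}p_{2j}$, which therefore passes through~$o$.

Conversely, let the lines $p_jq_j$, for $j=1,2,3$, pass through $o\notin P$. Use homogeneous coordinates, with $P$ at height one. After exchanging $p_j$ and $q_j$ where necessary, $o=\alpha_jp_j-\beta_jq_j$ with $\alpha_j,\beta_j>0$. The linear map $(x,t)\mapsto t\,o+\sum_j x_j\beta_jq_j$ sends the six extreme rays of the cone
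\[\{(x,t)\in\RR^3\times\RR : x\geq0,\ 0\leq t\leq x_1+x_2+x_3\}\]
to the rays through the $p_j$ and $q_j$. The slice of this cone that is mapped to height one is a triangular prism. Sending $d-2$ apices to the other vertices gives (2.2), so $\xc(P)=d+3$.
\end{proof}

If three disjoint chords of a hexagon lie on lines through an exterior point, then the middle one separates the other two, which must be opposite edges. So for $d=2$ we recover \cite[Proposition~4]{PadrolPfeifle}: a hexagon is Desarguian exactly when the lines spanned by two opposite edges and by the diagonal between them are concurrent.

\end{document}
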